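# Hybrid quantum-classical training of the self-organizing feature map with a sublinear, near-optimal number of distance calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-organizing feature map is a standard tool of unsupervised learning. Training it classically for $L$ epochs, with $N$ binary samples of length $n$ and $M$ cluster vectors, takes $O(LMN)$ distance calculations. Lazarev *et al.* proposed a quantum assisted version with a stated cost of $O(LN)$. We give a hybrid algorithm that uses $\tilde O(LM\sqrt{nN})$ distance calculations in expectation, including all state preparation and read-out. For every data set, it reproduces the distribution of the entire classical training run with randomly selected samples. The cost is polylogarithmic in the inverse error. The main component generates $T$ independent samples of an unknown distribution on $A$ outcomes from $\tilde O(\sqrt{AT})$ quantum queries. For $N\ge 8Mn$ we prove that the number of data accesses per epoch is optimal in $N$, $M$ and $n$ up to logarithms. The same holds for the number of distance calculations when the distance is treated as a black box.

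## I. Introduction

The cost of unsupervised learning on large data sets is often dominated by comparisons between samples and prototypes. Kohonen's self-organizing feature map (SOFM) [1] is a typical case. Each training step selects a sample, finds the nearest cluster vector, and moves that vector and its neighbors on the map toward the sample.

Quantum computers offer several ways to reduce this cost. Minimum finding [2] locates the nearest of $M$ vectors with $O(\sqrt M)$ distance calculations, and it underlies quantum clustering and nearest-neighbor methods [3,4]. Applied to each step of the SOFM, it gives a total of $\tilde O(LN\sqrt M)$. To our knowledge this is the best rigorous bound so far for reproducing the training. A variational quantum SOFM has also been proposed, with a cost linear in $N$ [5]. Sublinear algorithms are known for approximating one iteration of $k$-means [6–8] and for constructing coresets [9]. They estimate centroids or cost functions, and do not reproduce a process in which every sample causes its own update.

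Lazarev, Narozniak, Byrnes and Pyrkov [10] introduced a quantum assisted SOFM for binary data. They obtain the cost $O(LN)$ by counting one run of a parallel Hamming distance circuit per sample. Such a run, however, returns only one random cluster vector and one bit whose bias depends on its distance. The count therefore omits the repetitions needed to identify the winner.

In this paper we reduce the dependence on $N$ to $\sqrt N$, with all repetitions counted.

| Method | Distance calculations |
|---|---|
| Classical | $O(LMN)$ |
| Minimum finding at each step | $\tilde O(LN\sqrt M)$ |
| Ref. [10], repetitions not counted | $O(LN)$ |
| This work (Theorem 2) | $\tilde O(LM\sqrt{nN})$ |
| Black-box lower bound, one epoch (Theorem 3) | $\tilde\Omega(M\sqrt{nN})$ |

The tilde hides polylogarithmic factors in the parameters and the inverse error. Our bound is below $LN\sqrt M$ for $N\gg nM$, and below $LN$ for $N\gg nM^2$. It requires no assumption on the sizes or the separation of the clusters.

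The algorithm rests on two ideas. First, an epoch can be evaluated one bit position at a time, so that the random choices needed at each position can all be made together. Second, many such choices can be generated from few quantum queries.

The closest precedent for the second idea is the superreplication of unitary gates [11–13], in which $q$ uses of a gate simulate almost $q^2$ uses. We need a version for distributions, with square-root dependence on the number of outcomes. The multi-sampling algorithm of Ref. [14] has a bound of the same form, but it queries the weights of the outcomes, which are unavailable here. Our construction combines gradient-based probability estimation [15–17] with a classical conversion step. That step follows the signed-kernel approach to reductions between statistical models [18].

## II. The sublinear quantum assisted self-organizing feature map

### A. The classical algorithm

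The samples are $x_1,\dots,x_N\in\{0,1\}^n$ and the cluster vectors are $y_1,\dots,y_M\in\{0,1\}^n$. To *shift* $y$ toward $x$ is to flip the first bit of $y$ that differs from $x$, if there is one. An epoch of length $T$ proceeds as follows.

1. Define the label $c(i)$ as the index of the cluster vector nearest to $x_i$ in Hamming distance at the start of the epoch. Ties go to the smallest index.
2. Draw $i_1,\dots,i_T$ independently and uniformly from $\{1,\dots,N\}$. The winner of step $t$ is $c_t=c(i_t)$.
3. For $t=1,\dots,T$, shift $y_j$ toward $x_{i_t}$ for every $j\in V_t(c_t)$.

Here $V_t(c)$ is a prescribed neighborhood of $c$ on the map, of size at most $K$. The shift rule and the labeling once per epoch are those of the protocol implemented in Ref. [10], where $T=N$ and $V_t(c)=\{c\}$. The random selection follows the general description of the SOFM given there. Its demonstration instead sweeps through all the samples, a case we address in Sec. IV C.

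We write $y_j^t$ for the cluster vector just before step $t$. The *record* of a run lists the winner and the flipped positions of every step. It determines the trained map and all intermediate maps. Our task is to sample the record, and errors are measured in total variation distance.

We count two operations, each available in superposition. A *load* maps $|i\rangle|b\rangle$ to $|i\rangle|b\oplus x_i\rangle$. A *distance calculation* reversibly writes into a register the distance between a loaded sample and the $j$th cluster vector at the start of the epoch.

### B. Quantum scheme for generating many samples from few queries

We use four published results.

* **Minimum finding [2].** The smallest of $M$ values can be found with failure probability $\epsilon$ from $O(\sqrt M\log(1/\epsilon))$ evaluations.
* **Amplitude amplification [19].** Suppose a circuit yields a marked outcome with unknown probability $\nu>0$. Then an expected $O(\nu^{-1/2})$ uses of it and its inverse yield an outcome from the distribution conditioned on being marked.
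* **Singular value amplification [20].** Suppose a block of a unitary $U$ has singular values at most $1/(2\gamma)$, where $\gamma>1$. Then $O(\gamma\log(\gamma/\epsilon))$ uses of $U^{\pm1}$ give a block with the same singular vectors, whose singular values are multiplied by $\gamma$ up to relative error $\epsilon$.
* **Hamiltonian simulation [20].** If a Hermitian $H$ is a block of $U$, then $e^{\mathrm isH}$ can be implemented to error $\epsilon$ with $O(s+\log(1/\epsilon))$ controlled uses of $U^{\pm1}$.

Let $u(i)\in\{0,1,\dots,A\}$ be a known function of the pair $(c(i),x_i)$. A *query* is the map $|i\rangle|b\rangle\mapsto|i\rangle|b\oplus u(i)\rangle$. To implement it, we load $x_i$, run minimum finding coherently, copy $u(i)$, and reverse the computation. This takes two loads and $\tilde O(\sqrt M)$ distance calculations for any inverse polynomial error.

Let $\mu_a$ be the unknown fraction of indices in class $a$, meaning those with $u(i)=a$. Class $0$ is ignored. We aim to generate independent Poisson variables with means $\tau\mu_a$. Throughout, $R\ge1$ is an accuracy parameter, with $R^2$ logarithmic in the problem size and the inverse error. We use the standard tail bound

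$$
\Pr\big[\,|\mathrm{Poi}(\lambda)-\lambda|\ge z\,\big]\le 2\exp\!\Big(-\frac{z^2}{2(\lambda+z)}\Big). \tag{1}
$$

The first step is to estimate the $\mu_a$ with errors whose distribution is known.

**Lemma 1.** *Given $P\le1$ with $\sum_{a\ge1}\mu_a\le P$, and $\sigma\le1/R$, one can use $\tilde O(\sqrt P/\sigma+1/\sqrt P)$ queries to output $\xi_1,\dots,\xi_A$. Their joint distribution is within $O(Ae^{-R^2})$ of independent normal variables with means $\mu_a$ and variance $\sigma^2$.*

*Proof.* Put $\kappa=\lceil R/\sigma\rceil$ and prepare $A$ registers in the state proportional to

$$
\bigotimes_{a=1}^A\ \sum_{k_a=0}^{2\kappa}e^{-\sigma^2(k_a-\kappa)^2}|k_a\rangle . \tag{2}
$$

We first apply the phase $\exp(\mathrm i\sum_ak_a\mu_a)$. Let $U$ prepare a uniform superposition of indices, query $u$, and set a flag qubit with amplitude $\sqrt{k_{u(i)}/2\kappa}$, where $k_0=0$. The flag is set with probability

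$$
h(k)=\frac1{2\kappa}\sum_ak_a\mu_a\le P .
$$

Hence the block of $U$ from the blank workspace to the set flag has singular values $\sqrt{h(k)}$, with right singular vectors $|k\rangle|0\rangle$.

Amplify this block by $\gamma=\max\{1,1/(2\sqrt P)\}$ with relative error $\epsilon=e^{-R^2}/\kappa$. The adjoint of the resulting block times the block itself is diagonal in $k$, with entries $\gamma^2h(k)(1\pm3\epsilon)$. Simulating it for time $2\kappa/\gamma^2$ gives the required phase with error $O(e^{-R^2})$. The cost is $\tilde O(\kappa/\gamma+\gamma)$ queries, as claimed.

Now measure each register with the covariant phase measurement $|\xi\rangle\langle\xi|\,d\xi/2\pi$, where $|\xi\rangle=\sum_ke^{\mathrm ik\xi}|k\rangle$ and $\xi\in[-\pi,\pi)$. This is a Fourier basis measurement with a uniformly random offset. Up to a phase and normalization, the amplitude of $\xi$ is

$$
\sum_{|k|\le\kappa}e^{-\sigma^2k^2}e^{\mathrm ik(\mu_a-\xi)} . \tag{3}
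$$

Without the cutoff, this is proportional to the Fourier series of the $2\pi$-periodization of

$$
G(\xi)=(2\pi\sigma^2)^{-1/4}e^{-(\xi-\mu_a)^2/4\sigma^2}.
$$

The cutoff changes that series by $O(e^{-R^2})$ in $L^2$ norm. For $m\neq0$, the interval $[(2m-1)\pi,(2m+1)\pi)$ is at distance at least $2|m|$ from $\mu_a$, so $G$ has norm at most $e^{-m^2/\sigma^2}\le e^{-m^2R^2}$ on it. The normalized amplitude is therefore within $O(e^{-R^2})$ of $G$. Finally, $G^2$ is the desired normal density. ∎

Drawing from a Poisson distribution with the estimated mean would give too large a variance. We remove the excess, together with all higher corrections, by adding *imaginary* noise.

**Lemma 2.** *Let $\hat\lambda\ge100R^2$ be known and let $\lambda\in[\hat\lambda/2,2\hat\lambda]$ be unknown. One normal variable $X$ with mean $\lambda$ and standard deviation $\sigma_0=\sqrt{\hat\lambda}/(10R^2)$ can be converted classically into a variable within $3e^{-R^2/2}$ of $\mathrm{Poi}(\lambda)$.*

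*Proof.* Draw an independent standard normal $g$, and set

$$
Z=X+\mathrm i\sigma_0g,\qquad p_k(z)=\frac{e^{-z}z^k}{k!},\qquad J=\big\{k\ge0:|k-X|\le3R\sqrt{\hat\lambda}\big\}.
$$

Output an integer $k\in J$ with probability proportional to $\operatorname{Re}p_k(Z)$. If $J$ is empty or some weight is not positive, output $0$.

Let $w=Z-\lambda$. Condition on the event $|w|\le R\sigma_0$, which fails with probability $e^{-R^2/2}$. The distribution of $w$ remains rotationally symmetric, and $p_k$ is entire. The mean value property gives

$$
\mathbb E\,p_k(Z)=p_k(\lambda). \tag{4}
$$

We next check positivity. We have $|w|^2/\lambda\le0.02$. For $k\in J$ we also have $|k-\lambda|\le3.1R\sqrt{\hat\lambda}\le0.62\lambda$. Since $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$,

$$
\big|k\log(1+w/\lambda)-w\big|\le\frac{|k-\lambda||w|}{\lambda}+\frac{k|w|^2}{\lambda^2}\le0.62+0.04<\frac\pi2 .
$$

The quantity inside the modulus is a logarithm of $p_k(Z)/p_k(\lambda)$. All weights in $J$ are therefore positive.

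For $k\notin J$ we have $|k-\lambda|\ge2.9R\sqrt{\hat\lambda}\ge2R\sqrt\lambda$. By Eq. (1), these $k$ have total Poisson probability at most $2e^{-R^2}$. Direct summation gives $\sum_k|p_k(Z)|^2/p_k(\lambda)=e^{|w|^2/\lambda}$. The Cauchy–Schwarz inequality then yields

$$
\sum_{k\notin J}|p_k(Z)|\le2e^{-R^2/2}.
$$

Because $\sum_kp_k(Z)=1$, the output distribution given $Z$ differs from the sequence $\operatorname{Re}p_k(Z)$ by at most $4e^{-R^2/2}$ in $\ell_1$ norm. Averaging with Eq. (4) gives total variation distance at most $2e^{-R^2/2}$. The excluded event adds $e^{-R^2/2}$. ∎

It remains to supply the rough values $\hat\lambda$ and to handle rare classes.

**Theorem 1.** *For $\tau\ge1$ and $\eta>0$, a total of $\tilde O(\sqrt{A\tau})$ queries suffices to output $A$ integers whose joint distribution is within $\eta$ of independent variables $\mathrm{Poi}(\tau\mu_a)$.*

*Proof.* Put $\Lambda=160R^2$ and $\lambda_a=\tau\mu_a$. If $\tau\le2A\Lambda$, draw $\mathrm{Poi}(\tau)$ random indices and query each. With the number of draws capped at $O(\tau+R^2)$, this costs $\tilde O(\sqrt{A\tau})$.

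Otherwise, run the procedure recursively for $\tau/2$, and let $f_a$ be twice the count obtained for class $a$. Call $a$ *heavy* if $f_a\ge\Lambda$ and *light* otherwise. For heavy $a$, let $\hat\lambda_a$ be a power of two within a factor $\sqrt2$ of $f_a$.

If $\lambda_a\ge\Lambda/2$, Eq. (1) gives $|f_a-\lambda_a|\le\lambda_a/4$ except with probability $2e^{-\lambda_a/80}\le2e^{-R^2}$. By monotonicity, a class with $\lambda_a<\Lambda/2$ is light except with probability $2e^{-R^2}$. We may thus assume that every heavy class satisfies the hypotheses of Lemma 2 and that every light class has $\lambda_a\le2\Lambda$. We abort if some $\hat\lambda_a$ exceeds $2\tau$.

*Heavy classes.* Group them by the value of $\hat\lambda$, which gives $O(\log\tau)$ groups. Apply Lemma 1 to each group with

$$
P=\min\{1,2A\hat\lambda/\tau\},\qquad \sigma=\frac{\sqrt{\hat\lambda}}{10R^2\tau},
$$

and then apply Lemma 2 to each $X=\tau\xi_a$. The cost is within the bound because $\sqrt P/\sigma\le10R^2\sqrt{2A\tau}$ and $1/\sqrt P\le\sqrt\tau$.

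*Light classes.* Merge them into one class and pad it with a dummy outcome, as follows. Toss a fair coin. On heads, draw an index and mark it if its class is light. On tails, produce a dummy and mark it with probability $2A\Lambda/\tau$. The marking probability $\nu$ satisfies $2\tau\nu\in[2A\Lambda,4A\Lambda]$.

Lemma 1 applies unchanged to this experiment. Together with Lemma 2 for $\hat\lambda=2A\Lambda$, it yields a $\mathrm{Poi}(2\tau\nu)$ count, which we cap at $8A\Lambda$. We draw that many marked outcomes by amplitude amplification, allowing $O(R^2\sqrt{\tau/(A\Lambda)})$ queries for each, and discard the dummies. By Poisson splitting, the counts of the light classes are independent with means $\lambda_a$. The cost is again $\tilde O(\sqrt{A\tau})$.

The costs of the recursion form a geometric series. The total error is $\mathrm{poly}(A,R,\log\tau)\,e^{-R^2/2}$, which is at most $\eta$ for a logarithmic choice of $R^2$. ∎

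The training requires draws conditioned on several sets at once. The *mass* $\mu_v$ of an index set $v$ is $|v|/N$.

**Lemma 3.** *Let $v$ range over disjoint nonempty index sets of unknown mass, with membership determined by $(c(i),x_i)$. Let $E_v\ge1$ be integers with sum at most $T$, and put $W=\sum_vE_v/\mu_v$. Up to any inverse polynomial error:*

*(a) An independent uniform member of every $v$ can be drawn with an expected $\tilde O(\sqrt W)$ queries.*

*(b) Suppose each $v$ is split into at most $B$ parts, also determined by $(c(i),x_i)$. Then, for every $v$, one can make $E_v$ independent draws of a part, with probabilities proportional to the masses, using an expected $\tilde O(\sqrt{BW})$ queries in total.*

*Proof.* (a) Repeatedly search the union of the sets from which no member has yet been drawn. When $k$ sets remain, their total mass is at least $k^2/W$ by Cauchy–Schwarz. The search then costs $O(\sqrt W/k)$, and we sum over $k$. Each outcome is uniform within the set in which it falls.

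(b) In round $r=0,1,\dots$, apply Theorem 1 with $\tau=2^r$ to the parts of all unfinished sets. Arrange the resulting draws for each $v$ in random order and append them to a list. The set is finished when its list has at least $E_v$ entries, and we keep the first $E_v$.

This is equivalent to observing, for each $v$, a Poisson process of rate $\mu_v$ whose points carry independent draws of a part. Round $r$ reveals the time interval $[2^r-1,2^{r+1}-1)$. The retained draws therefore have the correct distribution.

Let $\zeta_v$ be the time of the $E_v$th point, so that $\mathbb E\zeta_v=E_v/\mu_v$. The set $v$ enters round $r$ only if $2^r\le\zeta_v+1$. The number $A_r$ of classes in that round thus satisfies

$$
\mathbb E[A_r2^r]\le B\sum_v(\mathbb E\zeta_v+1)\le2BW .
$$

By Jensen's inequality each round costs $\tilde O(\sqrt{BW})$ in expectation. Since $\mu_v\ge1/N$, we can stop after $O(\log(2NTR))$ rounds with failure probability at most $Te^{-R^2}$. ∎

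With a single set of mass one, part (b) gives $T$ independent samples of an $A$-outcome distribution from $\tilde O(\sqrt{AT})$ queries.

### C. Training one bit position at a time

Pad all vectors with zeros so that $n$ is a power of two. Call step $t$ *alive at depth $\ell$* if $x_{i_t}$ and $y_j^t$ share their first $\ell$ bits for some $j\in V_t(c_t)$. The shift rule can be written as

$$
y_j^{t+1}[\ell+1]=
\begin{cases}
x_{i_t}[\ell+1], & j\in V_t(c_t)\ \text{and}\ x_{i_t}[1..\ell]=y_j^t[1..\ell],\\
y_j^{t}[\ell+1], & \text{otherwise.}
\end{cases} \tag{5}
$$

Within an epoch, later bits never influence earlier ones. We can therefore compute the whole history of bit 1, then that of bit 2, and so on. Bit $\ell+1$ of a selected sample is needed only if its step is alive at depth $\ell$.

Revealing single bits would give a cost proportional to $n$. To obtain $\sqrt n$, we reveal blocks of bits by comparison with random pivots.

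For a label $c$ and a string $w$ of length $\ell$, the *cell* $(c,w)$ consists of the indices $i$ such that $c(i)=c$ and $x_i$ begins with $w$. Its *depth* is $\ell$. Give every nonempty cell of depth $\ell<n$ an independent, uniformly random member as its *pivot*. Let $s(\ell)$ be the largest power of two dividing $\ell$, with $s(0)=n$.

A cell whose pivot has vector $p$ is partitioned into $s(\ell)+1$ *children*:

* For $q=1,\dots,s(\ell)$, one child contains the members that first differ from $p$ at position $\ell+q$. It is a cell of depth $\ell+q$.
* The last child contains the members that agree with $p$ up to position $\ell+s(\ell)$. It is a cell of that depth.

The *tree cells* are the $M$ cells of depth zero and their descendants.

The algorithm never draws the indices $i_t$. It only maintains a current cell for each step.

1. Draw the winners $c_1,\dots,c_T$ by Lemma 3(b). The current cell of step $t$ is the depth-zero cell with label $c_t$.
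2. For $\ell=0,\dots,n-1$:
   * A step *makes a request* if it is alive at depth $\ell$ and its current cell has depth exactly $\ell$. Let $E_v$ be the number of requests with current cell $v$.
   * Draw the pivots of the requested cells by Lemma 3(a), and load their vectors.
   * By Lemma 3(b), draw a child for each request and make it the current cell of that step.
   * Compute bit $\ell+1$ of the cluster vectors at all times from Eq. (5).

**Lemma 4.** *With error-free subroutines, this procedure samples the record of the classical epoch exactly.*

*Proof.* Fix all pivots. Suppose first that hidden indices $i_t$ are drawn as in the classical algorithm, and that each request is answered with the child containing $i_t$.

We claim that at the start of stage $\ell$ the first $\ell$ bits of all $y_j^t$ are known, the alive steps are known, and each alive step has a current cell of depth at least $\ell$. This holds for $\ell=0$. After the requests of stage $\ell$ are answered, every alive step has a cell of depth at least $\ell+1$. Equation (5) then determines bit $\ell+1$ at all times, and hence which steps remain alive. The claim follows by induction, and the procedure outputs the classical record.

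Each question concerns a single $i_t$ and is determined by the earlier answers. The tuples $(i_1,\dots,i_T)$ consistent with the answers therefore form the product of the current cells. Conditioned on the answers, the $i_t$ are independent and uniform on those cells. This is the distribution from which Lemma 3(b) answers the requests, so the hidden indices can be omitted.

Finally, a pivot is not used before the stage equal to the depth of its cell. It can therefore be drawn at that stage. ∎

## III. Worked example

We illustrate the reordering with one cluster vector $y=000$, revealing one bit at a time. Suppose the selected samples are $110$, $101$, $111$ and $001$. The classical algorithm gives

$$
000\to100\to101\to111\to011 .
$$

The same run can be computed by position.

| Depth | Alive steps | Known prefix | Bits revealed | Steps that flip a bit |
|---|---|---|---|---|
| 0 | 1, 2, 3, 4 | none | 1, 1, 1, 0 | 1, 4 |
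| 1 | 2, 3 | 1 | 0, 1 | 3 |
| 2 | 2 | 10 | 1 | 2 |

All requests in a row are known before any of them is answered. The answers are independent draws conditioned on known prefixes, so Lemma 3 supplies an entire row at once.

## IV. Complexity and scaling challenges

### A. Complexity

Let $W_\ell=\sum_vE_v/\mu_v$ be the quantity of Lemma 3 at stage $\ell$. A request in a rare cell is expensive, but it is also unlikely. The next lemma shows that these two effects cancel. We write $H_m=\sum_{k=1}^m1/k$, with $H_0=0$.

**Lemma 5.** *With error-free subroutines,*

$$
\sum_{\ell=0}^{n-1}\mathbb E\,W_\ell\le MKT\,(1+H_N)(1+\log_2n). \tag{6}
$$

*Proof.* Fix a label $c$ and a string $y\in\{0,1\}^n$. The nonempty tree cells $(c,w)$ with $w$ a proper prefix of $y$ form a chain $C(c,y)$. We first bound its expected length, by an argument like the analysis of quicksort.

Say that a cell of the chain, of depth $\ell$, *deviates* if its pivot differs from $y$ somewhere in positions $\ell+1,\dots,\ell+s(\ell)$. We claim that, starting from a cell with $m$ members, the expected number of deviations is at most $H_m$.

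We use downward induction on the depth. Empty cells and cells of depth $n$ contribute zero. Sort the $m$ members by decreasing length of their common prefix with $y$, and let the first $m'$ of them agree with $y$ on the whole block. If the pivot has rank $\rho\le m'$, there is no deviation and the next cell has $m'$ members. If $\rho>m'$, there is a deviation and the next cell has at most $\rho-1$ members. The expectation is therefore at most

$$
\frac1m\Big[m'H_{m'}+\sum_{\rho=m'+1}^m(1+H_{\rho-1})\Big]=H_m ,
$$

where we used $\sum_{\rho=1}^k(1+H_{\rho-1})=kH_k$.

After a cell that does not deviate, either the chain ends or the block length at least doubles. Hence

$$
\mathbb E\,|C(c,y)|\le(1+H_N)(1+\log_2n). \tag{7}
$$

Now use the hidden indices from the proof of Lemma 4. Every request of step $t$ is made in a different cell. That cell contains $i_t$ and lies in $C(c_t,y_j^t)$ for some $j\in V_t(c_t)$. Thus

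$$
\sum_\ell W_\ell\le\sum_{t=1}^T\sum_{c=1}^M\sum_{j\in V_t(c)}\ \sum_{v\in C(c,y_j^t)}\frac{\mathbf 1[i_t\in v]}{\mu_v}.
$$

The index $i_t$ is independent of the pivots and of $y_j^t$, so averaging over it replaces each fraction by 1. The vector $y_j^t$ depends only on earlier indices and is independent of the pivots. Equation (7) therefore applies to each of the at most $MKT$ chains. ∎

**Theorem 2.** *For any samples, initial cluster vectors and $\delta>0$, the record of $L$ epochs can be sampled within distance $\delta$ using an expected*

$$
\tilde O\big(LM\sqrt{nKT}\big)\ \text{distance calculations and}\ \ \tilde O\big(L\sqrt{nMKT}\big)\ \text{loads}.
$$

*For $T=N$ and $K=1$, these bounds are $\tilde O(LM\sqrt{nN})$ and $\tilde O(L\sqrt{nMN})$.*

*Proof.* Consider one epoch with error-free subroutines. Drawing the winners takes $\tilde O(\sqrt{MT})$ queries. By Lemma 3, stage $\ell$ takes an expected $\tilde O(\sqrt{(s(\ell)+1)W_\ell})$ queries. The block lengths satisfy

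$$
\sum_{\ell=0}^{n-1}(s(\ell)+1)=2n+\tfrac n2\log_2n .
$$

The Cauchy–Schwarz and Jensen inequalities, together with Eq. (6), give

$$
\mathbb E\sum_\ell\sqrt{(s(\ell)+1)W_\ell}\le\Big(\sum_\ell(s(\ell)+1)\Big)^{1/2}\Big(\sum_\ell\mathbb EW_\ell\Big)^{1/2}=\tilde O\big(\sqrt{nMKT}\big).
$$

Each query uses two loads and $\tilde O(\sqrt M)$ distance calculations. The bound holds for every initial map, so it can be summed over the epochs.

It remains to account for errors. Cut off each pivot search after $O(R^2\sqrt N)$ queries. With the other cutoffs already imposed, the cost of every execution is bounded by a polynomial $Q$ in the parameters. Choose $R^2$ to be a sufficiently large multiple of $\log(2LMNTn/\delta)$, and implement each query with error $e^{-R^2}$. The real and error-free executions can then be coupled to agree except with probability $\delta/Q$. Lemma 4 gives the accuracy, and the exceptional executions add at most $\delta$ to the expected cost. ∎

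The classical bookkeeping does not erase the gain. Assume that random access to classical and quantum registers has polylogarithmic cost per bit, and that the data-independent rotation angles are precomputed.

Store the tree cells in a prefix tree. A distance calculation or a cell lookup then takes $\tilde O(n)$ operations. Stage $\ell$ handles at most $(s(\ell)+1)T$ classes, generates $\tilde O(T)$ draws in expectation, and performs $O(KT+M)$ bit updates. For $T=N$ and $K=1$, the expected total time is therefore

$$
\tilde O\big(LnN+Ln^{3/2}M\sqrt N\big).
$$

When $N\ge nM^2$ this is $\tilde O(LnN)$, compared with $O(LnMN)$ for direct classical training.

### B. Optimality

Our algorithm uses no property of the Hamming distance. It works for any table $D(i,j)$ of distances that is accessed by lookups. We call algorithms with this property *black-box* algorithms. The class includes direct classical training and minimum finding at each step.

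**Theorem 3.** *Let $M\ge2$, $T=N\ge8Mn$ and $V_t(c)=\{c\}$. Suppose an algorithm samples the record of one epoch within distance $1/20$ on every input. Then its worst-case expected cost obeys the following bounds.*

*(a) A quantum black-box algorithm needs $\Omega(M\sqrt{nN}/\log(Mn))$ distance calculations. A classical one needs $\Omega(MN/\log(Mn))$.*

*(b) For the Hamming distance and $n\ge2\lceil\log_2M\rceil$, every quantum algorithm needs $\Omega(\sqrt{nMN}/\log(Mn))$ loads.*

*Proof.* Put $m=M-1$ and $g=\lfloor N/(2n)\rfloor\ge4M$. All cluster vectors start at $0^n$. Each cluster $j\ge2$ is assigned $2n$ *background* samples equal to $0^n$. For each position $k$ there are $g$ *probes* of type $k$, equal to the $k$th unit vector. Each cluster $j\ge2$ is assigned at most one probe of each type. If it has one of type $k$, we call the pair $(j,k)$ *occupied*. All other probes are assigned to cluster 1, as are the zero vectors that fill the data set up to size $N$.

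We first show that the record reveals the occupied pairs. If $(j,k)$ is unoccupied, bit $k$ of $y_j$ is never flipped.

If $(j,k)$ is occupied, its probe is drawn exactly once with probability at least $1/e$. Condition on this event and on the time of the draw. A probe raises the Hamming weight of $y_j$ by at most one, and a background sample lowers a positive weight by one. So $y_j\ne0^n$ at that time only if probes outnumber background samples in some final segment of the earlier draws for cluster $j$.

Read backward, those draws form a $\pm1$ walk in which up steps are at most half as likely as down steps. Such a walk reaches $+1$ with probability at most $1/2$. Bit $k$ of $y_j$ is therefore flipped with probability at least $1/(2e)>0.18$.

The algorithm thus reports a flip with probability above $0.13$ for an occupied pair, and at most $0.05$ for an unoccupied one. Consequently $O(\log(Mn))$ runs determine the number of occupied pairs with high probability. Markov's inequality converts their expected cost into a worst-case bound.

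We now apply the adversary theorem [21], in the following form. Suppose two families of inputs are linked by a relation in which the inputs have at least $d$ and $d'$ partners, respectively. Suppose also that, at any one query position, an input differs from at most $l$ or $l'$ of its partners, respectively. Then distinguishing the families takes $\Omega(\sqrt{dd'/(ll')})$ quantum queries.

Take the families with $\lfloor mn/2\rfloor$ and $\lfloor mn/2\rfloor+1$ occupied pairs. Relate two inputs if the second is obtained from the first by moving one probe out of cluster 1. Then

$$
d\ge\tfrac12mn(g-m)\ge\tfrac14mng,\qquad d'\ge\tfrac12mn .
$$

(a) Set $D(i,1)=1$. For $j\ge2$, set $D(i,j)=0$ if sample $i$ is assigned to $j$, and $D(i,j)=2$ otherwise. The samples are the same in all inputs, and partners differ in exactly one table entry. Thus $l=l'=1$, and the bound is $\Omega(mn\sqrt g)=\Omega(M\sqrt{nN})$. On an input of the first family, a classical algorithm must read each of $d=\Omega(MN)$ entries with constant probability.

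(b) Use the construction on the first $n-\lceil\log_2M\rceil\ge n/2$ bits. In the remaining bits, write a binary code for $j$ in $y_j$ and in every sample assigned to $j$. The Hamming distance then produces the intended labels. Partners differ in one sample, with $l\le m$ and $l'=1$. The bound is $\Omega(\sqrt{nMN})$.

Dividing by the number of runs completes the proof. ∎

The dependence on $M$ and $N$ is optimal even if only the trained map is required. To see this, omit the background and use $N$ probes of a single type. Then $y_j$ ends nonzero exactly when a probe assigned to it is drawn, and the same argument gives $\Omega(M\sqrt N/\log M)$ distance calculations.

In particular, no black-box algorithm can achieve $O(N)$ per epoch when $8M\le N\ll M^2/\log^2M$. Some condition on the size of the data set is necessary to reach the scaling stated in Ref. [10].

### C. Scaling challenges

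Random selection is essential for a polynomial improvement over $N$. Suppose instead that all samples are presented once in a fixed order, and take $M=1$ and $y=0^{k+1}$. Encode a word of $N$ parentheses by writing an opening one as $1^k1$ and a closing one as $0^k1$.

The weight of the first $k$ bits of $y$ follows the nesting depth. The last bit is set permanently as soon as that depth would leave the range $[0,k]$. The final vector is therefore zero exactly when the word is balanced with depth at most $k$. For every $\epsilon>0$ there is a constant $C$ such that deciding this for $k=C\log N$ takes $\Omega(N^{1-\epsilon})$ quantum queries [22].

The method also relies on the labels being fixed within an epoch. Epochs can nevertheless be much shorter than $N$. The cost per step is $\tilde O(M\sqrt{nK/T})$, which falls below one distance calculation once $T$ exceeds $nKM^2$ by a polylogarithmic factor. We obtain no improvement when the labels are recomputed after every step.

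The output contains the winners and the trained map, but not the label of every individual sample. Labeling a given vector afterward costs $\tilde O(\sqrt M)$ distance calculations.

Finally, the algorithm needs coherent access to the samples and the cluster vectors. Its circuits are deep and presuppose error correction.

## V. Discussions

We have shown that the binary SOFM can be trained with $\tilde O(LM\sqrt{nN})$ distance calculations, with an output whose distribution is arbitrarily close to that of classical training on randomly selected samples. The dependence on $N$ is quadratically better than both the $O(LN)$ count of Ref. [10] and the bound from minimum finding. For $N\ge8Mn$, the cost of an epoch matches the black-box lower bound in all three parameters up to logarithms.

Theorem 1 is not specific to clustering. It applies whenever many independent draws from a moderate number of outcomes are needed and the sampling procedure can be run coherently. It remains open whether a comparable speedup exists when the labels are recomputed after every shift, or when the samples are drawn without replacement.
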